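\documentclass[12pt]{article}
\usepackage{a4wide,amsmath,amssymb}
\newcommand{\R}{{\mathbb R}}
\newcommand{\sse}{\subseteq}
\newcommand{\sm}{\setminus}
\newcommand{\sd}{\mathbin{\triangle}}
\newcommand{\Ndef}{N_{\rm def}}
\newcommand{\Nall}{N_{\rm all}}
\newtheorem{Theorem}{Theorem}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newenvironment{proof}{\par\medbreak\noindent{\bf Proof.}\enspace}{\hfill$\square$\medbreak}
\parskip=\smallskipamount

\title{\bfseries Counting neighborly cubical polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
For every odd $d\ge7$ there are $2^{\Theta(n^3)}$ combinatorial types of neighborly cubical $d$-polytopes with $2^n$ vertices.

Joswig \& Ziegler proved that for $n\ge d\ge 2r+2$ some combinatorial $n$-cube projects onto a cubical $d$-polytope without losing its $r$-skeleton. We show that the number of types obtained in this way is $2^{\Theta(n^3)}$ for all fixed $r\ge1$ and $d\ge2r+3$. The best earlier lower bounds were of the form $2^{\Omega(n\log n)}$.

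In the remaining case $d=2r+2$ we construct $2^{n^2/2-O(n\log n)}$ types. Almost none of these is a linear projection of a deformed cube: we prove that such projections give only $2^{O(n\log n)}$ types.
\end{abstract}

\section{Introduction.}

A cubical $d$-polytope is {\em neighborly\/} if it has the $(\lfloor d/2\rfloor-1)$-skeleton of an $n$-cube. Babson, Billera \& Chan~\cite{BBC} found spheres with this property and asked for polytopes. The main theorem of Joswig \& Ziegler~\cite{JZ} supplies them: whenever $n\ge d\ge2r+2$, there are a combinatorial $n$-cube $C$ and a linear map $\pi$ such that $\pi(C)$ is a cubical $d$-polytope and $\pi$ induces an isomorphism of $r$-skeleta.

How many such polytopes are there? Sanyal \& Ziegler~\cite[Cor.~3.8]{SZ} obtained a different neighborly cubical $d$-polytope from each neighborly simplicial $(d-2)$-polytope with $n-1$ vertices. With the simplicial polytopes of Shemer~\cite{Sh} and Padrol~\cite{Pa}, this gives $2^{\Omega(n\log n)}$ types for fixed $d\ge6$. We know of no better bound in the literature. Nor can one arise from this correspondence, since there are only $2^{O(n\log n)}$ polytopes with $n$ vertices in fixed dimension~\cite{GP,Al86}.

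We determine the order of the exponent for all $r\ge1$ and $d\ge2r+3$: it is $n^3$. The lower bound, $2^{n^3/18-O(n^2)}$, is proved in Section~\ref{sec:odd}. We project a Klee--Minty cube in such a way that exponentially many of its $d$-faces are flattened into facets. A small deformation of the cube bends each of these faces in one of two ways. The choices are governed by $\Omega(n)$ independent weighted threshold functions, each in $\Omega(n)$ Boolean variables.

The matching upper bound is in Section~\ref{sec:upper}. For $r\ge2$ it applies to all polytopes with the $r$-skeleton of the $n$-cube, and so it settles the order of the exponent for neighborly cubical polytopes of every odd dimension $d\ge7$. In terms of the number $f_0$ of vertices there are $f_0^{\Theta(\log^2f_0)}$ of them, against $f_0^{\Theta(f_0)}$ in the simplicial case.

The case $d=2r+2$ is different. All the polytopes of \cite{JZ} and the cubical polytopes of~\cite{SZ} are linear projections of cubes with a triangular inequality system, the deformed cubes of~\cite{AZ,SZ}. In Section~\ref{sec:even} we show that for $d=2r+2$ such a projection is determined by the edge directions at a single vertex, so this method cannot give more than $2^{O(n\log n)}$ types. We get past this barrier with reflections of a circle, and obtain $2^{n^2/2-O(n\log n)}$ types. Here our bounds do not meet: the order of the exponent lies between $n^2$ and~$n^3$.

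\section{Cubes and their projections.}\label{sec:proj}

Throughout, $r\ge1$ and $n\ge d\ge2r+2$. In estimates for numbers of types, $d$ and $r$ are fixed and $n\to\infty$. Logarithms are to base~$2$.

A {\em deformed cube\/} is a polytope in $\R^n$ given by
\begin{equation}\label{eq:deformed}
f_k^0(x_1,\ldots,x_{k-1})\ \le\ x_k\ \le\ f_k^1(x_1,\ldots,x_{k-1})\qquad(1\le k\le n),
\end{equation}
where $f_k^0,f_k^1$ are affine functions with $f_k^0<f_k^1$ on the solutions of the first $k-1$ conditions. It is a combinatorial $n$-cube. For $E\sse[n]$ it has a vertex $x^E$, at which the upper bounds are tight for $k\in E$ and the lower bounds for $k\notin E$. We label the vertices of any combinatorial cube in the same way, so that the neighbors of $x^E$ are the $x^{E\sd\{k\}}$. We write $(E,F)$ for the face spanned at $x^E$ by the edges in the directions $k\in F$.

Let $N(n,d,r)$ be the number of combinatorial types of cubical $d$-polytopes $\pi(C)$, where $C$ is a combinatorial $n$-cube and the linear map $\pi$ induces an isomorphism of $r$-skeleta. Let $\Ndef(n,d,r)$ count those for which $C$ can be chosen to be a deformed cube. Let $\Nall(n,d,r)$ count all $d$-polytopes with the $r$-skeleton of the $n$-cube. Then $\Ndef\le N\le\Nall$, and the theorem of Joswig \& Ziegler says that $N\ge1$.

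\begin{Theorem}\label{thm:main} {\bf (Main Theorem)}
\begin{itemize}
\item[\rm(i)] If $d\ge2r+3$, then
\[
\tfrac1{18}n^3-O(n^2)\ \le\ \log\Ndef(n,d,r)\ \le\ \log N(n,d,r)\ =\ O(n^3).
\]
\item[\rm(ii)] If $d=2r+2$, then $\log\Ndef(n,d,r)=O(n\log n)$, while
\[
\tfrac12n^2-O(n\log n)\ \le\ \log N(n,d,r)\ =\ O(n^3).
\]
\item[\rm(iii)] If $r\ge2$, then $\log\Nall(n,d,r)=O(n^3)$.
\end{itemize}
\end{Theorem}

This combines Theorems \ref{thm:odd}, \ref{thm:rigid}, \ref{thm:even} and~\ref{thm:upper} below. The rest of this section collects standard tools.

We shall also need central projections. Let $C\sse\R^n$ be a combinatorial $n$-cube. Let $\pi:\R^n\to\R^{d+1}$ be an affine map such that $\pi(C)$ spans $\R^{d+1}$ and some linear form $\eta$ is positive on $\pi(C)$. The {\em shadow\/} $P$ is the section of the cone over $\pi(C)$ by the hyperplane $\eta=1$. A linear projection to $\R^d$ is the special case where the first coordinate of $\pi$ is constantly~$1$; we then omit this coordinate.

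Every shadow is, up to translation, a linear projection of a combinatorial $n$-cube. To see this, extend $\pi$ linearly from $\{1\}\times\R^n$ to $\R^{n+1}$, and cut the cone over $\{1\}\times C$ with the hyperplane $\eta\circ\pi=1$. The new cube need not be deformed, even if $C$ is.

The {\em local configuration\/} at $E$ consists of the images $w_1,\ldots,w_n$ of the vectors $\pi(x^{E\sd\{k\}})$ in the $d$-dimensional space $\R^{d+1}/\R\pi(x^E)$. We consider it up to linear isomorphisms and positive scaling of the vectors. For a linear projection it consists of the projected edge vectors at~$x^E$. A {\em circuit\/} is a non-zero linear dependence of minimal support. We call $\pi$ {\em generic\/} if at each vertex any $d$ of the $w_k$ are independent.

A face $(E,F)$ is {\em preserved\/} if the $w_k$ with $k\in F$ are independent, and some linear form vanishes on them and is positive on all other~$w_k$. Since $C$ is simple and lies in the cone spanned by its edges at $x^E$, this says that $(E,F)$ is the full preimage of a face of $P$ of the same dimension. The two faces are then projectively isomorphic. A preserved face stays preserved under small changes of $C$ and~$\pi$. The next lemma is a Gale dual version of the projection lemmas in \cite[Sect.~2.3]{SZ}.

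\begin{Lemma}\label{lem:local}~
\begin{itemize}
\item[\rm(i)] The face $(E,F)$ is preserved if and only if no circuit at $E$ has all its negative entries in~$F$. So all faces of dimension at most $r$ are preserved if and only if every circuit, at every vertex, has at least $r+1$ entries of each sign.
\item[\rm(ii)] If $\pi$ is generic, then every non-empty proper face of $P$ is the image of a preserved face. In particular, $P$ is cubical.
\end{itemize}
\end{Lemma}

\begin{proof}
(i) By the Farkas lemma, the required form exists if and only if every dependence that is non-negative outside $F$ vanishes outside~$F$. So $(E,F)$ is preserved if and only if no non-zero dependence is non-negative outside~$F$. It suffices to test circuits, since every dependence is a sum of circuits whose signs conform to it.

(ii) The preimage of a non-empty proper face is a face $(E,F)$ for which the $w_k$, $k\in F$, lie in a hyperplane. By genericity there are fewer than $d$ of them, and they are independent.
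\end{proof}

Hence a generic map that preserves all faces of dimension at most $r$ gives a polytope counted by $N(n,d,r)$. We call the set of preserved faces its {\em labeled type}. The graph of the $n$-cube has $2^nn!$ automorphisms. Thus at most $2^nn!=2^{O(n\log n)}$ labeled types belong to one combinatorial type.

Both of our upper bounds follow Goodman \& Pollack~\cite{GP} and Alon~\cite{Al86} in counting sign vectors.

\begin{Proposition}\label{prop:warren} {\bf (Warren \cite{Wa}; for this form see \cite{Al95})}\\
If $m\ge q$, then $m$ real polynomials of degree at most $D$ in $q$ variables take at most $(8eDm/q)^q$ sign vectors in $\{-,0,+\}^m$.
\end{Proposition}

\section{Cubes from reflections.}\label{sec:refl}

Both constructions start from a sequence of reflections. This way of producing cubes and their shadows comes from the theory of extended formulations; see Ben-Tal \& Nemirovski~\cite{BN}, Kaibel \& Pashkovich~\cite{KP} and Kaibel \& Walter~\cite{KW}.

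Let $v,u_1,\ldots,u_n\in\R^{d+1}$, and let $\beta_1,\ldots,\beta_n$ be linear forms with $\beta_k(u_k)=-2$. Then
\[
\sigma_k(p)\ :=\ p+\beta_k(p)u_k
\]
is an involution. Let $\sigma_E$ be the product of the $\sigma_k$ with $k\in E$, where smaller indices act first. Assume that
\begin{equation}\label{eq:side}
\beta_k(\sigma_Ev)>0\qquad\mbox{for all $k$ and all }E\sse[k-1].
\end{equation}
Define
\[
C:=\Big\{x\in\R^n:\ 0\le x_k\le\beta_k\Big(v+\sum_{j<k}x_ju_j\Big)\mbox{ for all }k\Big\},
\qquad \pi(x):=v+\sum_{k=1}^nx_ku_k .
\]
Choosing the upper bound for $x_k$ amounts to applying~$\sigma_k$. By \eqref{eq:side} and induction on $n$, the set $C$ is therefore a deformed cube, and $\pi(x^E)=\sigma_Ev$.

\begin{Lemma}\label{lem:frame}~\\
The local configuration at $E$ is represented in $\R^{d+1}/\R v$ by the vectors
\[
w_k\ =\ \sigma_{E\cap[k-1]}^{-1}u_k\ =\ u_k+\sum_{j\in E,\ j<k}c_{jk}u_j ,
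\]
where the $c_{jk}$ depend only on $E$ and on the numbers $\beta_i(u_l)$.
\end{Lemma}

\begin{proof}
Put $\tau=\sigma_{E\cap[k-1]}$. The linear map $\sigma_E^{-1}$ takes $\pi(x^E)$ to $v$, and it takes $\pi(x^{E\sd\{k\}})$ to
\[
\tau^{-1}\sigma_k\tau v\ =\ v+\beta_k(\tau v)\,\tau^{-1}u_k .
\]
Here $\beta_k(\tau v)>0$ by \eqref{eq:side}. The second formula holds because each factor $\sigma_j$ of $\tau^{-1}$ adds to a vector $p$ the multiple $\beta_j(p)$ of~$u_j$.
\end{proof}

We write $\gamma(k):=(1,k,\ldots,k^{d-3})\in\R^{d-2}$. Any $d-2$ of these vectors, in increasing order, have a positive (Vandermonde) determinant. Below, $R$ is a large parameter, and $O(1/R)$ refers to $R\to\infty$ with all other data fixed, including~$n$.

\section{The case \boldmath$d\ge2r+3$.}\label{sec:odd}

\subsection{Two lemmas.}

In this section $d\ge5$. Put $h=3$ if $d$ is odd and $h=2$ if $d$ is even. For $g\ge0$ let
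\[
k_g:=gh+d,\qquad W_g:=\{gh+2,\,gh+3,\ldots,k_g\}.
\]
Each $W_g$ has $d-1$ elements. We first lift the moment curve so that all the $W_g$ become lower faces.

\begin{Lemma}\label{lem:windows}~\\
There are numbers $\omega(k)$ for the integers $k\ge2$, and polynomials $p_g$ of degree at most $d-3$, such that $\omega(k)\ge p_g(k)$, with equality exactly for $k\in W_g$.
\end{Lemma}

\begin{proof}
The size $d-1-h$ of $W_g\cap W_{g+1}$ is odd and at most $d-3$. Set $p_0=0$ and
\[
p_{g+1}(s)\ =\ p_g(s)+\prod_{i\in W_g\cap W_{g+1}}(s-i).
\]
The product is negative to the left of $W_g\cap W_{g+1}$, zero on it, and positive to the right. So for fixed $k\ge2$ the sequence $p_0(k),p_1(k),\ldots$ increases strictly up to the first $g$ with $k\in W_g$. It is constant as long as $k\in W_g$, and then it decreases strictly. Let $\omega(k)$ be its maximum.
\end{proof}

The second lemma is the classical lower bound for the number of threshold functions (see~\cite{Mu}). Its proof allows weights that vary from point to point.

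\begin{Lemma}\label{lem:threshold}~\\
Let numbers $\mu_j(E)>0$ be given for $j\in E\sse[m]$. The hyperplanes
\[
\sum_{j\in E}\mu_j(E)\,c_j=0\qquad(\emptyset\ne E\sse[m])
\]
cut $\R^m$ into at least $2^{\binom m2}$ open regions.
\end{Lemma}

\begin{proof}
We use induction on~$m$. The hyperplanes with $m\notin E$ cut $\R^{m-1}$ into at least $2^{\binom{m-1}2}$ regions. The other $2^{m-1}$ hyperplanes are graphs of linear functions of $c_1,\ldots,c_{m-1}$. These functions are distinct, as they have distinct supports. So each region of $\R^{m-1}$ contains a point where their values are distinct. The vertical line over this point meets $2^{m-1}+1$ regions of~$\R^m$.
\end{proof}

\subsection{The construction.}

\begin{Theorem}\label{thm:odd}~\\
For $n\ge d\ge2r+3$ we have \ $\displaystyle\Ndef(n,d,r)\ \ge\ \frac{2^{\frac13\binom{n-d+1}3}}{2^n\,n!}$.
\end{Theorem}

\begin{proof}
We first project one cube so that its $r$-skeleton survives. Then we locate many flat $d$-faces, compute how they bend when the cube is deformed, and count the outcomes.

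{\bf (A) } Use coordinates $(x_0,t,y)\in\R\times\R\times\R^{d-1}$. Put $q_k=(\gamma(k),\omega(k))$, and apply Section~\ref{sec:refl} to
\[
v=(1,0,0),\qquad u_1=(0,1,0),\qquad u_k=(0,1,R^kq_k)\ \ (k\ge2),\qquad \beta_k=3^kx_0-2t .
\]
On the hyperplane $x_0=1$ the map $\sigma_k$ replaces $t$ by $3^k-t$. Hence $0\le t(\sigma_Ev)\le3^{k-1}$ for $E\sse[k-1]$, and \eqref{eq:side} holds. We obtain the Klee--Minty cube~\cite{KM}
\[
C=\{x\ge0:\ Mx\le b\},\qquad (Mx)_k=x_k+2\sum_{j<k}x_j,\quad b_k=3^k .
\]
(Its planar shadows were studied in~\cite{GHOT}.) We drop the coordinate $x_0$ from now on, so that $\pi(x)=\sum x_ku_k$ is a linear map to~$\R^d$. On this space $\sigma_j$ acts by $w\mapsto w-2t(w)u_j$, which reverses the sign of~$t$. By Lemma~\ref{lem:frame}, the local configuration at any $E$ is
\begin{equation}\label{eq:KM}
w_1=(1,0),\qquad w_k=\big(\pm1,\ R^k(q_k+O(1/R))\big)\quad(k\ge2).
\end{equation}

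{\bf Claim 1.} {\em For large $R$, any $d-1$ of the $w_k$ are independent, and all faces of dimension at most $r$ are preserved.}

Let $\bar w_k\in\R^{d-1}$ be $w_k$ without its last coordinate. For $j_1<\cdots<j_{d-1}$, expansion along the $t$-coordinate gives
\[
\det(\bar w_{j_1},\ldots,\bar w_{j_{d-1}})
=R^{j_2+\cdots+j_{d-1}}\Big(t(w_{j_1})\det\big(\gamma(j_2),\ldots,\gamma(j_{d-1})\big)+O(1/R)\Big).
\]
For large $R$ this is non-zero and has the sign of $t(w_{j_1})$. So each circuit of the $\bar w_k$ is supported on $d$ indices $i_1<\cdots<i_d$, and by Cramer's rule its signs alternate along $i_2,\ldots,i_d$. It has at least $\lfloor\frac{d-1}2\rfloor\ge r+1$ entries of each sign. The same then holds for every non-zero dependence of the $\bar w_k$, and so for every non-zero dependence of the~$w_k$. Now use Lemma~\ref{lem:local}(i).

{\bf (B) } Let $k_g<n$, and put $S_g:=\{1\}\cup W_g$ and $J_g:=\{k_g+1,\ldots,n\}$. Note that $|S_g|=d$.

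{\bf Claim 2.} {\em For large $R$ and every $E\sse J_g$, some linear form vanishes on the $w_k$ with $k\in S_g$ and is positive on all other $w_k$.}

Since $\deg p_g\le d-3$, there is a linear form in $y$ with value $\omega(k)-p_g(k)$ at~$q_k$. For $k\le k_g$ we have exactly $w_k=u_k$, because $E\cap[k-1]=\emptyset$. So by Lemma~\ref{lem:windows} the form vanishes on $w_k$ for $k\in S_g$. For $k\notin S_g$ its value is $R^k(\omega(k)-p_g(k)+O(1/R))>0$, by~\eqref{eq:KM}.

Fix $R$ so that both claims hold. The $d$ vectors $u_k$, $k\in S_g$, lie in a hyperplane, and any $d-1$ of them are independent. So there is a vector $\lambda^g\in\ker\pi$ with support $S_g$ and with $\lambda^g_{k_g}=1$. The $t$-coordinate of $\pi(\lambda^g)=0$ says that $\sum_k\lambda^g_k=0$. Therefore
\begin{equation}\label{eq:Mlambda}
(M\lambda^g)_j=0\qquad\mbox{for all }j\in J_g .
\end{equation}

{\bf (C) } Let $A$ be any strictly lower triangular $n\times n$ matrix. For small $\varepsilon\ge0$,
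\[
C(\varepsilon):=\{x\ge0:\ (M+\varepsilon A)x\le b\}
\]
is a deformed cube. Fix $g$ and a non-empty $E\sse J_g$. As edge vectors of $C(\varepsilon)$ at $x^E$ we take the basis $e_1(\varepsilon),\ldots,e_n(\varepsilon)$ dual to the linear forms $x_k$ $(k\notin E)$ and $-((M+\varepsilon A)x)_k$ $(k\in E)$. It depends continuously on~$\varepsilon$. By \eqref{eq:Mlambda}, the expansion of $\lambda^g$ in this basis is
\begin{equation}\label{eq:expand}
\lambda^g\ =\ \sum_{k\in S_g}\lambda^g_k\,e_k(\varepsilon)\ -\ \varepsilon\sum_{j\in E}(A\lambda^g)_j\,e_j(\varepsilon).
\end{equation}

Claim~2 gives a linear form $\nu_0$ on $\R^d$ that vanishes on $\pi e_k(0)$ for $k\in S_g$ and is positive on the other $\pi e_k(0)$. Put
\[
\mu^g_j(E):=\nu_0(\pi e_j(0))>0\qquad(j\in E).
\]
These numbers do not depend on~$A$. Let $F_g:=S_g\sm\{k_g\}$. By Claim~1, the $d-1$ vectors $\pi e_k(\varepsilon)$, $k\in F_g$, are independent for small~$\varepsilon$. So $\nu_0$ extends to a continuous family of forms $\nu_\varepsilon$ that vanish on them. For $k\notin S_g$ we still have $\nu_\varepsilon(\pi e_k(\varepsilon))>0$. Applying $\nu_\varepsilon\circ\pi$ to \eqref{eq:expand}, we find the one remaining value:
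\[
\nu_\varepsilon(\pi e_{k_g}(\varepsilon))=\varepsilon\,\big(\phi_g(E)+o(1)\big)\quad(\varepsilon\to0),
\qquad\mbox{where}\quad \phi_g(E):=\sum_{j\in E}\mu^g_j(E)\,(A\lambda^g)_j .
\]
This proves the following.

{\bf Claim 3.} {\em Let $\varepsilon>0$ be small. If $\phi_g(E)>0$, then the face $(E,F_g)$ of $C(\varepsilon)$ is preserved. If $\phi_g(E)<0$, then the hyperplane spanned by its projected edge vectors has vectors of the local configuration strictly on both sides, so the face is not preserved.}

{\bf (D) } For each $g$ with $k_g<n$, choose a vector $c^g\in\R^{J_g}$ in one of the regions that Lemma~\ref{lem:threshold} provides for the weights $\mu^g_j(E)$. There is a strictly lower triangular $A$ with
\[
(A\lambda^g)_j=c^g_j\qquad\mbox{for all $g$ and all }j\in J_g .
\]
Indeed, the last non-zero entry of $\lambda^g$ is $\lambda^g_{k_g}=1$. So we may solve for the columns $k_0,k_1,\ldots$ of $A$ in this order, and take all other columns to be zero.

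Now all $\phi_g(E)$ are non-zero. Choose $\varepsilon>0$ so small that Claim~3 applies to all pairs $g,E$, and that the faces of dimension at most $r$ are still preserved. All these conclusions are stable under small changes of~$\pi$. The edge vectors at a vertex form a basis of $\R^n$, so generic linear maps are dense. We replace $\pi$ by a nearby generic map. By Lemma~\ref{lem:local}(ii), the image of $C(\varepsilon)$ is then counted by $\Ndef(n,d,r)$.

By Claim~3, its labeled type determines the signs of all $\phi_g(E)$, and thus the regions we chose. As $|J_g|=n-d-gh$, the logarithm of the number of labeled types is at least
\[
\sum_{g:\,k_g<n}\binom{n-d-gh}2\ \ge\ \frac1h\sum_{m=1}^{n-d}\binom m2\ =\ \frac1h\binom{n-d+1}3 .
\]
Since $h\le3$, the theorem follows.
\end{proof}

\section{The case \boldmath$d=2r+2$.}\label{sec:even}

\subsection{Deformed cubes give few types.}

Even-dimensional neighborly simplicial polytopes are rigid in the sense of Shemer~\cite{Sh}, because their circuits are balanced. For deformed cubes a similar count of signs ties all the local configurations together.

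\begin{Theorem}\label{thm:rigid}~\\
For $d=2r+2$ we have $\Ndef(n,d,r)\le2^{O(n\log n)}$.
\end{Theorem}

\begin{proof}
Let $P=\pi(C)$ be counted by $\Ndef$. A facet of $P$ has $2^{d-1}$ vertices, so its preimage is a $(d-1)$-face of $C$, which is preserved. After a small change of $\pi$ these faces are still preserved. They form a $(d-1)$-sphere, and hence the whole boundary of the new image. So we may assume that $\pi$ is generic.

Let $\ell_k^0$ and $\ell_k^1$ be the linear parts of $x_k-f_k^0$ and $f_k^1-x_k$ in~\eqref{eq:deformed}. The edge vectors $e_k(E)$ at $x^E$ are the basis dual to the forms $\ell_k^0$ $(k\notin E)$ and $\ell_k^1$ $(k\in E)$. The first $k-1$ coordinates of $e_k(E)$ vanish, and the $k$-th is $\pm1$. For a $d$-set $T\sse[n]$ let $\chi_E(T)$ be the sign of $\det(\pi e_k(E):k\in T)$, with the indices in increasing order.

{\bf Claim.} {\em If $j<\min T$, then $\chi_{E\sd\{j\}}(T)=\chi_E(T)$. Otherwise $\chi_{E\sd\{j\}}(T)=-\chi_E(T)$.}

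When we pass from $E$ to $E\sd\{j\}$, the vector $e_j$ is negated, the $e_k$ with $k<j$ change by multiples of $e_j$, and those with $k>j$ do not change. This settles the cases $j<\min T$ and $j\in T$.

Now let $j\notin T$ and $s:=\min T<j$, and put $S=T\cup\{j\}$. There is a vector $z\ne0$ in $\ker\pi$ that is parallel to the face $(E,S)$. At each vertex $E'$ of this face, the circuit on $S$ has the entries $\lambda_k=\ell_k^0(z)$ for $k\notin E'$ and $\lambda_k=\ell_k^1(z)$ for $k\in E'$. These $2r+3$ entries are non-zero. By Lemma~\ref{lem:local}(i), the number of negative ones is $r+1$ or $r+2$.

Since $z_1=\cdots=z_{s-1}=0$, we have $\ell_s^1(z)=-\ell_s^0(z)$. If $\ell_j^0(z)$ and $\ell_j^1(z)$ also had opposite signs, the number of negative entries would take three values on the square $(E,\{s,j\})$. This is impossible. So both $\lambda_j$ and $\lambda_s$ keep their signs when we pass from $E$ to $E\sd\{j\}$. By Cramer's rule, $\chi(T)\chi(S\sm\{s\})$ is unchanged. The second factor changes sign, as $j\in S\sm\{s\}$. Hence so does the first, and the claim is proved.

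Thus $\chi_\emptyset$ determines the signs of all circuits at all vertices, and so the type of~$P$. It is the sign vector of $\binom nd$ polynomials of degree $d$ in the $dn$ coordinates of the vectors $\pi e_k(\emptyset)$. Proposition~\ref{prop:warren} gives the bound.
\end{proof}

For $d\ge6$ the order $n\log n$ is attained by the polytopes of \cite{SZ}, as recalled in the introduction.

\subsection{Reflections of a circle give many.}

We now double a polygon repeatedly, with a free choice of the edge at each step. Then we lift the result to dimension $d$ with rapidly growing heights. The doubling recalls the construction of spheres in~\cite{BBC}, and the lifting is lexicographic, as in \cite{SZ,Pa}.

\begin{Theorem}\label{thm:even}~\\
For $n\ge d=2r+2$ we have \ $\displaystyle N(n,d,r)\ \ge\ \frac{2^{\binom{n-2r}2-1}}{2^n\,n!}$.
\end{Theorem}

\begin{proof}
{\bf (A) } Give $\R^3$ the form $\langle p,p\rangle=-p_0^2+p_1^2+p_2^2$, and identify the circle with the set of null rays with $p_0>0$. For an open arc with two distinct endpoints there is a vector $a$ with $\langle a,a\rangle=1$ such that $\langle\,\cdot\,,a\rangle$ is positive exactly on this arc. The reflection $p\mapsto p-2\langle p,a\rangle a$ acts on the circle. It fixes the two endpoints, and exchanges the arc with the complementary open arc.

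Start with a set $Y_0$ consisting of one point, spanned by a null vector~$p^*$. Suppose that $Y_{k-1}$ has $2^{k-1}$ points. They divide the circle into $2^{k-1}$ open {\em gaps}. Choose one gap, and an arc whose closure lies in it. Let $a_k$ and $s_k$ be the vector and the reflection that belong to this arc, and put
\[
Y_k:=Y_{k-1}\cup s_k(Y_{k-1}).
\]
The new points lie in the arc, so $Y_k$ consists of $2^k$ distinct points $y_E=s_Ep^*$, $E\sse[k]$. They follow the old points in reverse order. In particular:
\begin{itemize}
\item[$(*)$] A point $y\in Y_{k-1}$ is next to $s_ky$ in the cyclic order of $Y_k$ if and only if $y$ is an endpoint of the gap chosen in step~$k$.
\end{itemize}

{\bf (B) } Apply Section~\ref{sec:refl} in $\R^3\times\R^{d-2}$ to
\[
v=(p^*,0),\qquad u_k=(a_k,\,R^k\gamma(k)),\qquad \beta_k(p,y)=-2\langle p,a_k\rangle .
\]
Condition \eqref{eq:side} holds because the closed $k$-th arc misses $Y_{k-1}$. The form $\eta=p_0$ is positive on all $\sigma_Ev$. The numbers $\beta_i(u_l)$ do not depend on~$R$. So by Lemma~\ref{lem:frame} the local configuration at $E$ is
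\[
w_k=\big(b_k,\ R^k(\gamma(k)+O(1/R))\big)\ \in\ (\R^3/\R p^*)\times\R^{d-2}.
\]
Here $b_1,\ldots,b_n$ is the local configuration of the planar shadow that we get by ignoring the factor $\R^{d-2}$. It does not depend on $R$, and it represents the chords from $y_E$ to the points $y_{E\sd\{k\}}$. These are distinct chords of a circle with a common starting point. Hence any two of the $b_k$ are independent, and all of them lie in an open half-plane.

For $j_1<\cdots<j_d$, Laplace expansion gives
\[
\det(w_{j_1},\ldots,w_{j_d})
=R^{j_3+\cdots+j_d}\Big(\det(b_{j_1},b_{j_2})\det\big(\gamma(j_3),\ldots,\gamma(j_d)\big)+O(1/R)\Big).
\]
Fix $R$ so large that all these determinants have the sign of $\det(b_{j_1},b_{j_2})$. Then $\pi$ is generic, and Cramer's rule yields the following.

{\bf Claim 1.} {\em The circuit on $i_0<i_1<\cdots<i_d$ has, on $i_0,i_1,i_2$, the signs of a dependence of $b_{i_0},b_{i_1},b_{i_2}$. Along $i_2,\ldots,i_d$ its signs alternate.}

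So the $r+1$ indices $i_2,i_4,\ldots,i_d$ carry one sign, and the $r$ indices $i_3,i_5,\ldots,i_{d-1}$ carry the other. At least one of $i_0,i_1$ carries the second sign too, since the $b_k$ lie in an open half-plane. By Lemma~\ref{lem:local}, the shadow is counted by $N(n,d,r)$, whichever gaps were chosen.

{\bf (C) } It remains to recover the gaps. For $3\le k\le n-2r$ consider the $(r+1)$-set
\[
F_k:=\{k\}\cup\{n-2r+2,\ n-2r+4,\ \ldots,\ n\}.
\]

{\bf Claim 2.} {\em For $E\sse[k-1]$, the face $(E,F_k)$ is preserved if and only if $y_E$ is an endpoint of the gap chosen in step~$k$.}

Suppose that the face is not preserved. Then some circuit has all its negative entries in $F_k$. There are at least $r+1$ of them, so they fill~$F_k$. In the notation of Claim~1, the entry at $i_d=n$ is negative. Hence $F_k=\{i_2,i_4,\ldots,i_d\}$ and $i_2=k$, and the entries at $i_0,i_1$ are positive. Thus $b_k$ is a positive combination of two earlier vectors $b_{i_0},b_{i_1}$. Conversely, if $b_k$ is such a combination, then the circuit on $\{i_0,i_1,k\}\cup\{n-2r+1,\ldots,n\}$, suitably oriented, is negative exactly on~$F_k$.

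So the face is preserved if and only if $b_k$ spans an extreme ray of the cone generated by $b_1,\ldots,b_k$. The polygon with vertex set $Y_k$ is the planar shadow of the face $(\emptyset,[k])$, so this cone is its tangent cone at~$y_E$. Hence $b_k$ is extreme if and only if $y_E$ and $s_ky_E$ are adjacent in the polygon. Claim~2 now follows from~$(*)$.

Make fixed choices in steps $1$ and $2$, and fix one arc for every gap that occurs later. Suppose that two sequences of gaps first differ in step $k$, where $3\le k\le n-2r$. They share the labeled set $Y_{k-1}$. This set has at least four points, so distinct gaps have distinct pairs of endpoints. By Claim~2 the two labeled types differ. Their total number is therefore at least $\prod_{k=3}^{n-2r}2^{k-1}=2^{\binom{n-2r}2-1}$.
\end{proof}

\section{The upper bound.}\label{sec:upper}

A polytope with $2^n$ vertices has $d2^n$ coordinates, far too many for a direct use of Proposition~\ref{prop:warren}. But a $3$-cube with planar faces is determined by seven of its vertices. As in the quadrilateral lattices of Doliwa \& Santini~\cite{DS}, this leaves only $O(n^2)$ parameters.

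\begin{Theorem}\label{thm:upper}~\\
For fixed $d\ge4$ there are at most $2^{O(n^3)}$ combinatorial types of $d$-polytopes that have the graph of the $n$-cube and in which every $4$-cycle of this graph lies in a plane. In particular, $N(n,d,r)\le2^{O(n^3)}$ for $r\ge1$, and $\Nall(n,d,r)\le2^{O(n^3)}$ for $r\ge2$.
\end{Theorem}

\begin{proof}
Every $4$-cycle of the $n$-cube bounds a $2$-face, so the second statement follows from the first.

Let $v_E\in\{1\}\times\R^d$, $E\sse[n]$, be the vertices of a polytope as in the first statement. For $|E|\ge3$ let $a,b,c$ be the three largest elements of $E$. Abbreviate $V=v_E$, $V_a=v_{E\sm\{a\}}$, $V_{ab}=v_{E\sm\{a,b\}}$, and so on. Three edges at a vertex of a polytope are never coplanar. So $V,V_a,V_b,V_c$ form a basis of a $4$-dimensional subspace~$\Lambda_E$. After a generic linear change of coordinates in $\R^d$, the first four coordinates of $\R^{d+1}$ are independent on every~$\Lambda_E$.

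No three vertices are collinear, and $4$-cycles are planar. Hence $V_a,V_b,V_{ab}$ form a basis of the span of $V,V_a,V_b$. This span is the kernel in $\Lambda_E$ of the form
\[
H_{ab}:=\det(V_a,V_b,V_{ab},\,\cdot\,),
\]
where the determinant uses the first four coordinates. Define $H_{ac}$ and $H_{bc}$ in the same way, and put
\[
Y:=H_{ac}(V_{ab})\,V_b-H_{ac}(V_b)\,V_{ab},\qquad Z:=H_{bc}(Y)\,V_a-H_{bc}(V_a)\,Y .
\]
Both $H_{ab}$ and $H_{ac}$ vanish on $Y$, so $Y$ lies in the span of $V$ and~$V_a$. It is not a multiple of $V_a$, because $H_{ac}(V_b)\ne0$. Since $H_{bc}(V_a)\ne0$, it follows that $Z\ne0$. All three forms vanish on $Z$, so $Z$ is a non-zero multiple of~$V$. Moreover, $Z$ is a polynomial of degree $9$ in the six vectors $V_a,V_b,V_c,V_{ab},V_{ac},V_{bc}$, and it is homogeneous in each of them.

Take as variables the $O(n^2)$ coordinates of the $v_E$ with $|E|\le2$. By induction on $|E|$ we obtain vectors $\tilde v_E$ of polynomials of degree at most $9^n$ in these variables. They are the same for all our polytopes, and for each polytope $\tilde v_E$ evaluates to a non-zero multiple of~$v_E$. The first coordinate of $\tilde v_E$ is the multiplier.

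Consider the signs of these first coordinates, and the signs of all determinants of $d+1$ vectors~$\tilde v_E$. They determine the orientation of every $(d+1)$-tuple of vertices, and thus the face lattice. These are $2^{O(n)}$ polynomials of degree $2^{O(n)}$ in $O(n^2)$ variables. By Proposition~\ref{prop:warren} they take at most $2^{O(n^3)}$ sign vectors.
\end{proof}

\section{Comments.}

{\bf (1) } For linear projections of deformed cubes and $r\ge2$, the order of the exponent is now known in the whole range of the theorem of Joswig \& Ziegler. It jumps from $n\log n$ at $d=2r+2$ to $n^3$ at $d=2r+3$, and stays there. By Theorems \ref{thm:rigid} and~\ref{thm:even}, in every even dimension $d\ge4$ at most a fraction $2^{-n^2/2+O(n\log n)}$ of the types of neighborly cubical polytopes arises from such projections.
\medskip

{\bf (2) } We have not determined the order of $\log N(n,2r+2,r)$, and we suspect that it is~$n^2$. Reflections alone cannot give more. The data of Section~\ref{sec:refl} consist of $O(n)$ real numbers, and the vertices $\sigma_Ev$ are polynomials of degree $O(n)$ in them. So Proposition~\ref{prop:warren} allows only $2^{O(n^2)}$ types.
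\medskip

{\bf (3) } For $r=1$ our upper bound requires planar $4$-cycles. So for $d=4,5$ it covers the neighborly cubical polytopes that are projections of $n$-cubes, and we do not know whether it holds for all of them. Are there only $2^{O(n^3)}$ cubical $5$-polytopes with the graph of the $n$-cube?

\begin{thebibliography}{99}
\bibitem{Al86} N.~Alon, The number of polytopes, configurations and real matroids, {\em Mathematika\/} {\bf33} (1986), 62--71.
\bibitem{Al95} N.~Alon, Tools from higher algebra, in: {\em Handbook of Combinatorics}, Elsevier, 1995, 1749--1783.
\bibitem{AZ} N.~Amenta \& G.~M.~Ziegler, Deformed products and maximal shadows of polytopes, {\em Contemp.\ Math.} {\bf223} (1999), 57--90.
\bibitem{BBC} E.~K.~Babson, L.~J.~Billera \& C.~S.~Chan, Neighborly cubical spheres and a cubical lower bound conjecture, {\em Israel J.\ Math.} {\bf102} (1997), 297--315.
\bibitem{BN} A.~Ben-Tal \& A.~Nemirovski, On polyhedral approximations of the second-order cone, {\em Math.\ Oper.\ Res.} {\bf26} (2001), 193--205.
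\bibitem{DS} A.~Doliwa \& P.~M.~Santini, Multidimensional quadrilateral lattices are integrable, {\em Phys.\ Lett.~A\/} {\bf233} (1997), 365--372.
\bibitem{GHOT} B.~G\"artner, C.~Helbling, Y.~Ota \& T.~Takahashi, Large shadows from sparse inequalities, arXiv:1308.2495.
\bibitem{GP} J.~E.~Goodman \& R.~Pollack, Upper bounds for configurations and polytopes in $\R^d$, {\em Discrete Comput.\ Geom.} {\bf1} (1986), 219--227.
\bibitem{JZ} M.~Joswig \& G.~M.~Ziegler, Neighborly cubical polytopes, {\em Discrete Comput.\ Geom.} {\bf24} (2000), 325--344; arXiv:math/9812033.
\bibitem{KP} V.~Kaibel \& K.~Pashkovich, Constructing extended formulations from reflection relations, arXiv:1011.3597.
\bibitem{KW} V.~Kaibel \& M.~Walter, Simple extensions of polytopes, arXiv:1311.3470.
\bibitem{KM} V.~Klee \& G.~J.~Minty, How good is the simplex algorithm?, in: {\em Inequalities III}, Academic Press, 1972, 159--175.
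\bibitem{Mu} S.~Muroga, {\em Threshold Logic and Its Applications}, Wiley, 1971.
\bibitem{Pa} A.~Padrol, Many neighborly polytopes and oriented matroids, {\em Discrete Comput.\ Geom.} {\bf50} (2013), 865--902; arXiv:1202.2810.
\bibitem{SZ} R.~Sanyal \& G.~M.~Ziegler, Construction and analysis of projected deformed products, {\em Discrete Comput.\ Geom.} {\bf43} (2010), 412--435; arXiv:0710.2162.
\bibitem{Sh} I.~Shemer, Neighborly polytopes, {\em Israel J.\ Math.} {\bf43} (1982), 291--314.
\bibitem{Wa} H.~E.~Warren, Lower bounds for approximation by nonlinear manifolds, {\em Trans.\ Amer.\ Math.\ Soc.} {\bf133} (1968), 167--178.
\end{thebibliography}

\end{document}
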